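\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\df}{def}

\title{Spanning claws in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A claw is an oriented tree made of directed paths, called branches, which leave a common root. Let $u(n)$ be the largest integer such that every $n$-vertex tournament contains every $n$-vertex claw with at most $u(n)$ branches. The study of $u(n)$ goes back to Saks and S\'os, but it has not been known whether $u(n)/n$ converges. We show that
\begin{enumerate}[label=\roman*)]
\item any tournament containing the claw with $k$ branches of length two contains every spanning claw with at most $k$ branches,
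\item there is a constant $c$ such that $u(n)=cn+O(\sqrt{n\log n})$, and
\item $5/12\leqslant c\leqslant 15/32$.
\end{enumerate}
This settles the existence of the limit, answers two questions of Ai and Lan, and improves their bounds of $2/5$ and $10/21$. We do not determine the exact value of $c$.
\end{abstract}

\section{Introduction}\label{sect:intro}

How many directed paths can we ask to leave a single vertex of a tournament, if together they must cover the tournament and their lengths are prescribed? An $n$-vertex oriented tree is \emph{unavoidable} if it appears in every $n$-vertex tournament. R\'edei~\cite{Red} showed in 1934 that directed paths are unavoidable, and Mycroft and Naia~\cite{MN} showed that almost all labelled oriented trees are. Much less is known about trees with a vertex of linear degree. The simplest of these are the \emph{claws}, formed by identifying the first vertices of some disjoint directed paths. The paths are the \emph{branches} of the claw, and their common vertex is its \emph{root}. Let $u(n)$ be the largest integer such that every $n$-vertex claw with at most $u(n)$ branches is unavoidable.

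Regular and near-regular tournaments show that $u(n)\leqslant\lfloor n/2\rfloor$, and Saks and S\'os~\cite{SS} conjectured that equality holds. Lu~\cite{Lu1} disproved this in 1991, while showing that claws with at most $n/4$ branches are unavoidable. He later raised this to $3n/8$~\cite{Lu2}, and proved that $\limsup u(n)/n\leqslant 25/52$~\cite{Lu3}. In 1998, Lu, Wang and Wong~\cite{LWW} improved these constants to $19/50$ and $11/23$ (see also the survey of Stein~\cite{Ste}). There was no further improvement until 2026, when Ai and Lan~\cite{AL} showed that
\[
\frac25\leqslant\liminf_{n\to\infty}\frac{u(n)}{n}\leqslant\limsup_{n\to\infty}\frac{u(n)}{n}\leqslant\frac{10}{21}.
\]

It has remained open whether $u(n)/n$ has a limit, because the two sides of the problem concern different structures. To show that a claw is avoided, one shows that every possible root fails a matching condition. To find a claw, one must also cover the vertices missed by the matching, without creating long branches. Ai and Lan measured these two tasks by parameters $\sigma$ and $\theta$ (see Section~\ref{sect:limit}), and proved that $1/21\leqslant\sigma\leqslant\theta\leqslant1/5$. They asked whether $\theta=1/5$, and whether $\sigma=\theta$, noting that the latter would imply that the limit exists.

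Our first result shows that the matching condition is the only obstruction, in each individual tournament.

\begin{theorem}\label{thm:reduction}
Let $k\in\mathbb{N}$, and let $G$ be an $n$-vertex tournament containing the $(2k+1)$-vertex claw with $k$ branches of length $2$. Then, $G$ contains every $n$-vertex claw with at most $k$ branches.
\end{theorem}

In particular, if a tournament contains one spanning claw with $k$ branches, each of length at least $2$, then it contains all spanning claws with $k$ branches. This can be tested by solving one bipartite matching problem for each vertex. Unlike the existence of a spanning claw, the size of a largest matching behaves well under random sampling, and from this we deduce that the limit exists.

\begin{theorem}\label{thm:limit}
There is a constant $c$ such that, for every $n\geqslant48$,
\[
cn-1\leqslant u(n)\leqslant cn+\sqrt{n\log n}.
\]
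\end{theorem}

We will have $c=(1-\sigma)/2$ and $\sigma=\theta$, which answers the second question of Ai and Lan. As the error term in Theorem~\ref{thm:limit} is explicit, $c$ can be computed to any given accuracy by a finite search. We are not able to give its exact value, but we improve both of the known bounds, showing that $5/12\leqslant c\leqslant15/32$. This gives $\theta\leqslant1/6$, which answers their first question negatively.

\begin{theorem}\label{thm:bounds}
Every $n$-vertex claw with at most $5(n-1)/12$ branches is unavoidable. On the other hand, $u(n)\leqslant15n/32+2$ for every $n\geqslant48$.
\end{theorem}

All three theorems rest on the following result. It bounds the number of vertices missed by the matching in terms of the minimum in-degree $\delta^-(G)$, rather than the order of the tournament.

\begin{theorem}\label{thm:root}
Every tournament $G$ has a vertex $v$ for which some matching directed from $N^+(v)$ to $N^-(v)$ covers all but at most $\delta^-(G)/3$ vertices of $N^-(v)$.
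\end{theorem}

With all edges reversed, Theorem~\ref{thm:root} says that every tournament has an approximate version of the \emph{strong Seymour vertices} studied by Bai, Li and Park~\cite{BLP}.

To prove Theorem~\ref{thm:root}, we start from a vertex of maximum out-degree and use its failure to locate a better root. Relocating a high-degree vertex of a tree in this way is a technique of Benford and Montgomery~\cite{BM} for general trees with many leaves. For claws it was used by Ai and Lan~\cite{AL}, from whom we also take the choice of a second root with maximum out-degree in a subtournament. The new step is to run this argument by induction, on subtournaments in which every unsuitable root can be ruled out in advance. Our construction for Theorem~\ref{thm:bounds} develops the example which Ai and Lan found by computer search, and shares its symmetry of order $3$.

Section~\ref{sect:prelim} contains our notation, an outline of the proofs and the results we quote.

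\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

For a tournament $G$, we write $|G|$ for its number of vertices and $G[X]$ for the subtournament induced by $X\subseteq V(G)$. The out- and in-neighbourhoods of $v$ are $N_G^+(v)$ and $N_G^-(v)$, and have sizes $d_G^+(v)$ and $d_G^-(v)$. We let $d^\pm(v,X)=|N^\pm(v)\cap X|$, dropping subscripts when the tournament is clear. Note that $\delta^-(G)\leqslant(|G|-1)/2$. For disjoint sets $X$ and $Y$, we write $X\Rightarrow Y$ if every edge between them is directed from $X$ to $Y$. A \emph{matching from $X$ to $Y$} is a set of vertex-disjoint edges directed from $X$ to $Y$. The length of a branch is its number of edges, and a single vertex is a claw with no branches. Logarithms are natural.

\begin{defn}
A \emph{fan} is a claw whose branches all have length at most $2$. The \emph{deficiency} $\df_G(v)$ of a vertex $v$ in a tournament $G$ is the least number of vertices of $G$ missed by a fan in $G$ with root $v$. We let $\df(G)=\min_{v\in V(G)}\df_G(v)$, and let $D(n)$ be the maximum of $\df(G)$ over all $n$-vertex tournaments $G$.
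\end{defn}

\subsection{Proof outline}

In this notation, Theorem~\ref{thm:root} states that $\df(G)\leqslant\delta^-(G)/3$. The constant $1/3$ is what we need for Theorem~\ref{thm:reduction}. Take a largest fan in $G$, which misses $d=\df(G)$ vertices, and add the missing vertices one at a time to distinct branches of length $2$. Throughout, fewer than $3d$ vertices are missing or lie in a branch which has already been extended. As every vertex has at least $3d$ in-neighbours, the next vertex always has an in-neighbour in an unextended branch, and can be added to that branch. This gives a spanning claw with branches of length at most $3$. A lemma of Saks and S\'os then turns it into any of the claws we want.

For Theorem~\ref{thm:root}, suppose that every vertex has large deficiency. Applying Hall's theorem at a vertex of minimum in-degree gives a partition $V(G)=S\cup R\cup W$, where $S\Rightarrow R$ and $W$ is small. If $R$ could be matched onto most of $W$, then a good root for $G[S]$ would be a good root for $G$. Thus, some set $T\subseteq W$ has only a small set $\Gamma$ of in-neighbours in $R$, and it is enough to find a root in $S\cup T$ which is good for $G[S\cup T\cup\Gamma]$. If $T$ is small, then induction gives a good root for this subtournament, and this root cannot lie in $\Gamma$. If $T$ is large, then we show that a vertex of maximum out-degree in $G[S\cup T]$ works.

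We prove Theorem~\ref{thm:root} in Section~\ref{sect:root}, and construct tournaments with large deficiency in Section~\ref{sect:construction}. We deduce the remaining theorems in Section~\ref{sect:final}.

\subsection{Matchings and cuts}

We use the deficiency version of Hall's theorem, due to Ore~\cite{Ore}, in the following form.

\begin{lemma}\label{lm:hall}
Let $R$ and $W$ be disjoint sets of vertices in a tournament. For each $T\subseteq W$, let $\Gamma(T)$ be the set of vertices in $R$ with an out-neighbour in $T$. If $T\subseteq W$ maximises $|T|-|\Gamma(T)|$, then
\begin{enumerate}[label=\textbf{\roman*)}]
\item a largest matching from $R$ to $W$ misses exactly $|T|-|\Gamma(T)|$ vertices of $W$, and
\item some matching from $R\setminus\Gamma(T)$ to $W\setminus T$ covers $W\setminus T$.
\end{enumerate}
\end{lemma}

Here, \textbf{i)} is Ore's theorem. Part \textbf{ii)} follows from Hall's theorem, as the choice of $T$ gives $|\Gamma(T')\setminus\Gamma(T)|\geqslant|T'|$ for every $T'\subseteq W\setminus T$.

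\begin{defn}
A \emph{cut at $v$} is a pair $(Y,Z)$ with $Y\subseteq N^-(v)$, $Z\subseteq N^+(v)$ and $Y\Rightarrow Z$. Its \emph{value} is
\[
|Y|-|N^+(v)\setminus Z|=|Y|+|Z|-d^+(v).
\]
\end{defn}

\begin{lemma}\label{lm:cuts}
For any vertex $v$ of a tournament $G$, $\df_G(v)$ is the number of vertices of $N^-(v)$ missed by a largest matching from $N^+(v)$ to $N^-(v)$. It is also the largest value of a cut at $v$.
\end{lemma}

\begin{proof}
A fan with root $v$ can contain a vertex of $N^-(v)$ only as the end of a branch of length $2$. The last edges of such branches form a matching from $N^+(v)$ to $N^-(v)$. Conversely, any such matching lies in a fan with root $v$ which covers $N^+(v)$. This proves the first statement. For the second, apply Lemma~\ref{lm:hall} with $R=N^+(v)$ and $W=N^-(v)$, noting that, given $Y$, the best choice of $Z$ is $N^+(v)\setminus\Gamma(Y)$.
\end{proof}

\subsection{Further results}

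Given a non-increasing sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of non-negative integers with finite sum, let $C(\lambda)$ be the claw whose branch lengths are the non-zero terms of $\lambda$. We will use the following lemma of Saks and S\'os (see also~\cite[Section~2]{AL}).

\begin{lemma}[{\cite[Lemma~2.1]{SS}}]\label{lm:dominance}
Suppose $\lambda$ and $\mu$ have the same sum, and that $\lambda_1+\ldots+\lambda_i\geqslant\mu_1+\ldots+\mu_i$ for every $i\geqslant1$. Then, any tournament containing $C(\mu)$ contains $C(\lambda)$.
\end{lemma}

We also need Hoeffding's inequality~\cite{Hoe}.

\begin{lemma}\label{lm:hoeffding}
If $X$ is a sum of $N$ independent random variables taking values in $[-1,1]$, then, for each $t>0$, we have $\mathbb{P}(X\leqslant\mathbb{E}X-t)\leqslant\exp(-t^2/2N)$.
\end{lemma}

\section{Theorem~\ref{thm:root}: finding a root}\label{sect:root}

We now show that $\df(G)\leqslant\delta^-(G)/3$ for every tournament $G$. By Lemma~\ref{lm:cuts}, this is equivalent to Theorem~\ref{thm:root}.

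\begin{proof}[Proof of Theorem~\ref{thm:root}]
Suppose not, and let $G$ be a counterexample with as few vertices as possible. Let $d=\df(G)$ and $q=\delta^-(G)$, so that $q<3d$. By minimality, every tournament $G'$ with $|G'|<|G|$ satisfies
\begin{equation}\label{eq:induction}
\df(G')\leqslant\delta^-(G')/3\leqslant|G'|/6.
\end{equation}

Let $v$ be a vertex with $d^-(v)=q$. Using Lemma~\ref{lm:cuts}, take a cut $(S,R')$ at $v$ with value at least $d$, and note that $S\neq\emptyset$. Let $s=|S|$, $R=R'\cup\{v\}$ and $W=V(G)\setminus(S\cup R)$. Then, $S\Rightarrow R$ and
\[
|W|=q+d^+(v)-s-|R'|\leqslant q-d.
\]
Each $x\in S$ has at least $q$ in-neighbours, all of which lie in $S\cup W$. Therefore,
\begin{equation}\label{eq:Sdegree}
d^+(x,S\cup W)\leqslant s+|W|-1-q\leqslant s-d-1\qquad\text{for each }x\in S.
\end{equation}
The average out-degree in $G[S]$ is $(s-1)/2$, so \eqref{eq:Sdegree} gives $s>2d$. Setting $a=s-2d$, and using $s\leqslant q<3d$, we have
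\begin{equation}\label{eq:ranges}
2d<s<3d,\qquad 0<a<d,\qquad\text{and}\qquad|W|<2d.
\end{equation}

Take $T\subseteq W$ and $\Gamma=\Gamma(T)\subseteq R$ as in Lemma~\ref{lm:hall}. Let $t=|T|$ and $g=|\Gamma|$, noting that $g\leqslant t$. Let $U=S\cup T$ and $H=G[U\cup\Gamma]$. We start with three claims about these sets.

\begin{claim}\label{clm:g}
$g\leqslant t+s/6-d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:g}]
By \eqref{eq:induction}, there is a fan in $G[S]$ missing at most $s/6$ vertices of $S$. As $S\Rightarrow R$, we can add each vertex of $R$ to this fan as the start of a new branch. By Lemma~\ref{lm:hall}~\textbf{i)}, these branches can be extended to cover all but $t-g$ vertices of $W$. Thus, $d\leqslant s/6+t-g$.
\end{proof}

\begin{claim}\label{clm:H}
$\df_H(x)\geqslant d$ for each $x\in U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:H}]
The vertices of $G$ outside $H$ are those in $R\setminus\Gamma$ and $W\setminus T$. We have $U\Rightarrow R\setminus\Gamma$, by the definition of $\Gamma$. Therefore, by Lemma~\ref{lm:hall}~\textbf{ii)}, any fan in $H$ with root $x\in U$ extends to a fan in $G$ covering every vertex outside $H$. Hence, $\df_H(x)\geqslant\df_G(x)\geqslant d$.
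\end{proof}

\begin{claim}\label{clm:t}
$a<t<2d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:t}]
The upper bound follows from \eqref{eq:ranges}. Suppose, for contradiction, that $t\leqslant a$. Then,
\[
|H|\leqslant s+2t\leqslant3s-4d<2s\leqslant2q<|G|.
\]
By \eqref{eq:induction}, there is some $x\in V(H)$ with $\df_H(x)\leqslant|H|/6<s/3<d$. By Claim~\ref{clm:H}, we have $x\in\Gamma$. However, as $S\Rightarrow\Gamma$, the pair $(S,N_H^+(x)\cap\Gamma)$ is then a cut at $x$ in $H$, and its value is at least $s-t\geqslant2d$. This contradicts Lemma~\ref{lm:cuts}.
\end{proof}

We will now show that a vertex of maximum out-degree in $G[U]$ contradicts Claim~\ref{clm:H}. Let $m=|U|=s+t$, and, for each $x\in U$, let $h(x)=d^+(x,U)+1/2$. For any $X\subseteq U$,
\begin{equation}\label{eq:sum}
\sum_{x\in X}h(x)=\frac{|X|^2}{2}+\sum_{x\in X}d^+(x,U\setminus X).
\end{equation}
By \eqref{eq:Sdegree}, $h(x)\leqslant s-d$ for each $x\in S$. Thus, by \eqref{eq:sum} with $X=U$,
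\begin{equation}\label{eq:P}
\sum_{x\in T}h(x)\geqslant\frac{m^2}{2}-s(s-d)=tP,\qquad\text{where}\qquad P=m-\frac t2-\frac{sa}{2t}.
\end{equation}
Let $w\in U$ maximise $h(w)$, and let $p=h(w)$, so that $p\geqslant P$.

By Claim~\ref{clm:H} and Lemma~\ref{lm:cuts}, there is a cut $(Y,Z)$ at $w$ in $H$ with value at least $d$. Let $Y_0=Y\cap U$ and $Z_0=(Z\cap U)\cup\{w\}$, and let $y=|Y_0|$ and $z=|Z_0|$. Note that $Y\Rightarrow Z_0$. As $d_H^+(w)=p-1/2+d^+(w,\Gamma)$ and $|Z\cap\Gamma|\leqslant d^+(w,\Gamma)$, we have
\begin{equation}\label{eq:value}
d\leqslant y+z-p+|Y\cap\Gamma|.
\end{equation}
Furthermore, as $Y_0\subseteq N^-(w)\cap U$, we have
\begin{equation}\label{eq:y}
y\leqslant m-p.
\end{equation}

\medskip
\noindent\textbf{Case I: $Y\cap\Gamma=\emptyset$.} The cut has positive value, so $Y_0=Y$ is non-empty. By \eqref{eq:sum} with $X=Y_0$, and the choice of $w$, we have $p\geqslant y/2+z$. Thus, \eqref{eq:value} and \eqref{eq:y} give $d\leqslant y/2\leqslant(m-P)/2$. That is,
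\begin{equation}\label{eq:caseI}
4d\leqslant t+\frac{sa}{t}.
\end{equation}
For fixed $s$ and $a$, the right-hand side of \eqref{eq:caseI} is convex in $t>0$. By \eqref{eq:ranges}, its value at $t=a$ is $a+s<4d$, and its value at $t=2d$ is $2d+sa/(2d)<7d/2$. This contradicts Claim~\ref{clm:t}.

\medskip
\noindent\textbf{Case II: $Y\cap\Gamma\neq\emptyset$.} A vertex in $Y\cap\Gamma$ sends an edge to every vertex of $Z_0$, and to no vertex of $S$. Hence, $Z_0\subseteq T$. We will show that
\begin{equation}\label{eq:mixed}
y+z-p\leqslant m-2P+\frac t2.
\end{equation}
If $z\leqslant t/2$, then this follows from \eqref{eq:y} and $p\geqslant P$. Suppose then that $z>t/2$. As $Y_0\Rightarrow Z_0$, \eqref{eq:sum} gives $\sum_{x\in Z_0}h(x)\leqslant z(m-y-z/2)$. Each other vertex $x\in T$ has $h(x)\leqslant p$, so, by \eqref{eq:P},
\[
tP\leqslant(t-z)p+z(m-y-z/2).
\]
Rearranging, and then using $t-2z<0$ and $p\geqslant P$, we find
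\[
z(y+z-p)\leqslant(t-2z)p-tP+z(m+z/2)\leqslant z(m-2P+z/2).
\]
As $z\leqslant t$, this proves \eqref{eq:mixed}.

Now, $m-2P=sa/t-s$. Combining \eqref{eq:value}, \eqref{eq:mixed} and Claim~\ref{clm:g}, and using $|Y\cap\Gamma|\leqslant g$, we get
\begin{equation}\label{eq:caseII}
2d\leqslant\frac{sa}{t}-\frac{5s}{6}+\frac{3t}{2}.
\end{equation}
The right-hand side is again convex in $t$. By \eqref{eq:ranges}, its value at $t=a$ is $s/6+3a/2<2d$. As $s=2d+a$, its value at $t=2d$ is
\[
\frac{3a^2+ad+8d^2}{6d}<2d.
\]
Thus, \eqref{eq:caseII} contradicts Claim~\ref{clm:t}, completing the proof.
\end{proof}

\section{Theorem~\ref{thm:bounds}: tournaments with large deficiency}\label{sect:construction}

Our construction starts from a balanced blow-up of a directed triangle, with parts $V_0,V_1,V_2$. The natural cut at a vertex in $V_i$ gains $V_{i-1}$ and loses $V_{i+1}$, for a value of $0$. To improve on this, we order some of the vertices in each part transitively, so that each of them also gains its predecessors. The earliest vertices gain too little, and we help them by reversing some of their edges to a small set of vertices. The vertices of this small set are given a different cut, which can absorb the cost.

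\begin{lemma}\label{lm:construction}
For each $m\in\mathbb{N}$, there is a $48m$-vertex tournament $G$ with $\df(G)\geqslant3m-1$.
\end{lemma}

\begin{proof}
For each $i\in\mathbb{Z}_3$, take disjoint sets $X_i,B_i,A_i^1,A_i^2,A_i^3$ with sizes $6m,7m,m,m,m$, respectively. Let $A_i=A_i^1\cup A_i^2\cup A_i^3$ and $V_i=X_i\cup B_i\cup A_i$, so that $|V_i|=16m$. Order each $X_i$, and split it into consecutive blocks $X_i^1,\ldots,X_i^6$ of size $m$.

Start with a tournament on $V_0\cup V_1\cup V_2$ in which $V_i\Rightarrow V_{i+1}$ for each $i\in\mathbb{Z}_3$. Within $V_i$, direct all edges between the five sets forwards along the sequence $X_i,B_i,A_i^1,A_i^2,A_i^3$. Direct the edges in $X_i$ forwards along its order, and orient any remaining edges arbitrarily.

We form $G$ by reversing some of the edges from $X_i$ to $A_i\cup A_{i+1}$, for each $i\in\mathbb{Z}_3$. First, reverse all the edges from each block $X_i^b$ to the $6-b$ sets listed below.
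\[
\begin{array}{c|l}
b&\text{sets}\\\hline
1&A_i^3,\ A_{i+1}^3,\ A_i^2,\ A_{i+1}^2,\ A_{i+1}^1\\
2&A_i^3,\ A_{i+1}^3,\ A_i^2,\ A_{i+1}^2\\
3&A_i^3,\ A_{i+1}^3,\ A_i^2\\
4&A_i^3,\ A_{i+1}^3\\
5&A_i^2\\
6&\text{none}
\end{array}
\]
Next, order $A_i^1$. For each $b\in\{1,\ldots,6\}$ and $\ell\in\{1,\ldots,m\}$, reverse the edges from the $\ell$th vertex of $X_i^b$ to the last $m-\ell$ vertices of $A_i^1$ if $b$ is odd, and to the first $m-\ell$ vertices of $A_i^1$ if $b$ is even. This second step gives the $r$th vertex of $A_i^1$ exactly $3(r-1)+3(m-r)=3m-3$ out-neighbours in $X_i$.

Reading off from the table, the following hold for each $i\in\mathbb{Z}_3$ and $h\in\{1,2,3\}$.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} The $j$th vertex of $X_i$ has exactly $6m-j$ in-neighbours in $A_i\cup A_{i+1}$.
\item\label{A2} If $L_i^h$ is the set of the last $(h-1)m$ vertices of $X_i$, then $L_i^h\Rightarrow A_i^h\cup\ldots\cup A_i^3\cup V_{i+1}$.
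\item\label{A3} Each vertex in $A_i^h$ has at most $(2h+2)m$ out-neighbours in $X_i\cup X_{i-1}$.
\end{enumerate}
By Lemma~\ref{lm:cuts}, it is enough to find a cut with value at least $3m-1$ at each vertex $x$.

Suppose first that $x\in X_i\cup B_i$. Let
\[
Y=V_{i-1}\cup(N^-(x)\cap X_i)\qquad\text{and}\qquad Z=N^+(x)\cap(X_i\cup B_i).
\]
No edge between $V_{i-1}$ and $X_i\cup B_i$ was reversed, so $(Y,Z)$ is a cut at $x$. Moreover, $N^+(x)\setminus Z\subseteq A_i\cup V_{i+1}$, a set of size $19m$. If $x\in B_i$, then the value of the cut is $22m-19m=3m$. If $x$ is the $j$th vertex of $X_i$, then, by \ref{A1}, its value is
\[
(16m+j-1)-\big(19m-(6m-j)\big)=3m-1.
\]

Suppose then that $x\in A_i^h$. Let
\[
Y=L_i^h\cup B_i\cup\bigcup_{h'<h}A_i^{h'}\qquad\text{and}\qquad Z=N^+(x)\cap(A_i\cup V_{i+1}).
\]
As $Z\cup\{x\}\subseteq A_i^h\cup\ldots\cup A_i^3\cup V_{i+1}$, it follows from \ref{A2} that $(Y,Z)$ is a cut at $x$. We have $|Y|=(2h+5)m$ and $N^+(x)\setminus Z\subseteq X_i\cup X_{i-1}$. Thus, by \ref{A3}, the value of the cut is at least $3m$.
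\end{proof}

\begin{corollary}\label{cor:Dlower}
For each $n\geqslant48$, we have $D(n)\geqslant3\lfloor n/48\rfloor-1\geqslant2$.
\end{corollary}

\begin{proof}
Given a tournament $G$, add a vertex $x$ with $V(G)\Rightarrow\{x\}$. Each cut $(Y,Z)$ at an old vertex gives a cut $(Y,Z\cup\{x\})$ with the same value, while $x$ has deficiency $|G|$. Therefore, $D(n)$ is non-decreasing, and the corollary follows from Lemma~\ref{lm:construction}.
\end{proof}

\section{Proof of Theorems~\ref{thm:reduction}, \ref{thm:limit} and~\ref{thm:bounds}}\label{sect:final}

\subsection{From fans to spanning claws}

We first use Theorem~\ref{thm:root} to extend a largest fan to a spanning claw with short branches.

\begin{lemma}\label{lm:short}
Every tournament $G$ contains a spanning claw whose branches all have length at most $3$, and which has exactly $\df(G)$ branches of length $3$.
\end{lemma}

\begin{proof}
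Let $d=\df(G)$, and let $F$ be a fan in $G$ which misses $d$ vertices. Suppose that $0\leqslant j<d$, and that we have added $j$ of the missing vertices to distinct branches of $F$ of length $2$, leaving the other branches unchanged. Let $x$ be a vertex which is still missing.

Apart from $x$ and the root, the number of vertices which are missing or lie in an extended branch is $(d-j-1)+3j<3d$. By Theorem~\ref{thm:root}, $d^-(x)\geqslant3d$. Thus, $x$ has an in-neighbour which is the root or lies in an unchanged branch. This in-neighbour cannot be the root, or the end of a branch of length $1$, as then $x$ could be added to $F$ to give a larger fan. It therefore lies in an unchanged branch of length $2$, whose non-root vertices are $y\to z$, say.

If $z\to x$, then replace $y\to z$ by $y\to z\to x$. Otherwise, $x\to z$ and $y\to x$, and we replace it by $y\to x\to z$. After $d$ such steps, we have the required claw.
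\end{proof}

\begin{corollary}\label{cor:claws}
If $G$ is an $n$-vertex tournament with $\df(G)\leqslant n-1-2k$, then $G$ contains every $n$-vertex claw with at most $k$ branches.
\end{corollary}

\begin{proof}
Let $d=\df(G)$, let $C(\mu)$ be the claw given by Lemma~\ref{lm:short}, and let $C(\lambda)$ be an $n$-vertex claw with at most $k$ branches. We check the condition of Lemma~\ref{lm:dominance}. For $i\geqslant k$ it holds as $\lambda_1+\ldots+\lambda_i=n-1$.

Let $i<k$, and note that $\mu_1+\ldots+\mu_i\leqslant\min\{3i,2i+d\}$. If $\lambda_i\geqslant3$, then $\lambda_1+\ldots+\lambda_i\geqslant3i$. Otherwise, $\lambda_{i+1},\ldots,\lambda_k\leqslant2$, and so
\[
\lambda_1+\ldots+\lambda_i\geqslant n-1-2(k-i)\geqslant2i+d.
\]
Thus, the condition holds for every $i$, and $G$ contains $C(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The claw with $k$ branches of length $2$ is a fan missing $n-1-2k$ vertices of $G$. Hence, $\df(G)\leqslant n-1-2k$, and Corollary~\ref{cor:claws} applies.
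\end{proof}

We can now express $u(n)$ exactly in terms of $D(n)$.

\begin{corollary}\label{cor:formula}
For each $n\geqslant48$, we have $u(n)=\lfloor(n-1-D(n))/2\rfloor$.
\end{corollary}

\begin{proof}
Let $k=\lfloor(n-1-D(n))/2\rfloor$. By Corollary~\ref{cor:claws}, $u(n)\geqslant k$.

By Corollary~\ref{cor:Dlower}, $n-1-2k\geqslant D(n)\geqslant2$. Consider the $n$-vertex claw with $k$ branches of length $2$ and one further branch of length $n-1-2k$. It contains a fan which misses $n-3-2k<D(n)$ of its vertices. It is therefore not contained in any $n$-vertex tournament $G$ with $\df(G)=D(n)$, and so $u(n)\leqslant k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $G$ be an $n$-vertex tournament and let $k\leqslant5(n-1)/12$. By Theorem~\ref{thm:root},
\[
\df(G)\leqslant\delta^-(G)/3\leqslant(n-1)/6\leqslant n-1-2k,
\]
so the first statement follows from Corollary~\ref{cor:claws}. For $n\geqslant48$, Corollary~\ref{cor:Dlower} gives $D(n)\geqslant n/16-4$. The second statement then follows from Corollary~\ref{cor:formula}.
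\end{proof}

\subsection{Existence of the limit}\label{sect:limit}

Let $\sigma_0$ be the supremum of $\df(G)/|G|$ over all tournaments $G$. By sampling, we show that this ratio is nearly attained at every large order.

\begin{lemma}\label{lm:sampling}
For each $n\geqslant2$, we have $\sigma_0(n-1)-\sqrt{2n\log n}\leqslant D(n)\leqslant\sigma_0n$.
\end{lemma}

\begin{proof}
The upper bound holds by definition. For the lower bound, let $G$ be any tournament. For each $x\in V(G)$, fix a cut $(Y_x,Z_x)$ at $x$ with value at least $\df(G)$, and let $N_x=N_G^+(x)\setminus Z_x$.

Choose $x_1,\ldots,x_n\in V(G)$ independently and uniformly at random. Define a tournament $H$ on $\{1,\ldots,n\}$ by letting $i\to j$ if $x_i\to x_j$ in $G$, and, when $x_i=x_j$, directing the edge from the smaller index to the larger. For each $i$, the sets
\[
\{j:x_j\in Y_{x_i}\}\qquad\text{and}\qquad\{j\in N_H^+(i):x_j\in Z_{x_i}\cup\{x_i\}\}
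\]
form a cut at $i$ in $H$. Its value is
\[
\xi_i=\sum_{j\neq i}\big(\mathbf{1}_{\{x_j\in Y_{x_i}\}}-\mathbf{1}_{\{x_j\in N_{x_i}\}}\big).
\]
Conditioned on $x_i$, this is a sum of $n-1$ independent random variables in $[-1,1]$, each with mean at least $\df(G)/|G|$. By Lemma~\ref{lm:hoeffding},
\[
\mathbb{P}\left(\xi_i\leqslant(n-1)\frac{\df(G)}{|G|}-\sqrt{2n\log n}\right)\leqslant\exp\left(-\frac{n\log n}{n-1}\right)<\frac1n.
\]
Thus, for some outcome, this event fails for every $i$. By Lemma~\ref{lm:cuts}, we then have
\[
D(n)\geqslant\df(H)\geqslant(n-1)\frac{\df(G)}{|G|}-\sqrt{2n\log n}.
\]
Taking the supremum over $G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $c=(1-\sigma_0)/2$ and $n\geqslant48$. By Corollary~\ref{cor:formula} and Lemma~\ref{lm:sampling},
\[
cn-1\leqslant\frac{n-2-D(n)}{2}\leqslant u(n)\leqslant\frac{n-1-D(n)}{2}\leqslant cn+\sqrt{n\log n}.\qedhere
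\]
\end{proof}

It remains to relate this to the parameters of Ai and Lan~\cite[Section~6]{AL}. For a tournament $G$, let $\tau(G)$ be the least number of branches of length $3$ in a spanning claw whose branches all have length at most $3$. They define
\[
\theta=\limsup_{N\to\infty}\frac1N\max_{|G|=N+1}\tau(G).
\]
They define $\sigma$ as the supremum of $\rho/W$ over all tournaments with positive integer vertex weights summing to $W$ in which every vertex has a cut of value at least $\rho>0$, where sets are now measured by their weight. They prove that $\sigma\leqslant\theta$.

\begin{corollary}
We have $\sigma=\theta=1-2c$, and this common value lies between $1/16$ and $1/6$.
\end{corollary}

\begin{proof}
Giving every vertex weight $1$ shows that $\sigma_0\leqslant\sigma$, by Lemma~\ref{lm:cuts}. By Lemma~\ref{lm:short}, $\tau(G)\leqslant\df(G)$ for every tournament $G$, and hence $\theta\leqslant\sigma_0$. As $\sigma\leqslant\theta$, we get $\sigma=\theta=\sigma_0=1-2c$. Finally, $\sigma_0\geqslant1/16$ by Lemma~\ref{lm:construction}, and $\sigma_0\leqslant1/6$ by Theorem~\ref{thm:root}.
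\end{proof}

\end{document}
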